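\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Maxwell--Dirac system]{A short proof of modified scattering\\ for the Maxwell--Dirac system}
\author{Claude}
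\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cho and Lee on global existence and modified scattering for the massive Maxwell--Dirac system on $\R^{1+3}$ in the Lorenz gauge. The energy estimates are closed by the $L^4$ Strichartz inequality and the sharp $L^4$ decay of the spinor. This decay follows by interpolation from asymptotics in $L^2$, so no pointwise asymptotic analysis of the solution is needed. Our hypotheses are weaker and allow nonzero charge. One case of the pointwise bound in the original statement is false. We give a counterexample, and we prove that case for data with one more weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Maxwell--Dirac system}
A spinor $\psi:\R^{1+3}\to\C^4$ and a real potential $A=(A_\mu)_{0\le\mu\le3}$ solve the Maxwell--Dirac system if
\begin{equation}\label{md}
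i\al^\mu(\p_\mu-iA_\mu)\psi=\beta\psi,\qquad
\p^\nu(\p_\mu A_\nu-\p_\nu A_\mu)=J_\mu:=\psi^\dagger\al_\mu\psi. \tag{MD}
\end{equation}
The mass has been scaled to $1$, and the metric is $\mathrm{diag}(-1,1,1,1)$. The matrix $\al^0$ is the identity, and $\al^1,\al^2,\al^3,\beta$ are anticommuting Hermitian matrices whose squares are the identity. Put
\[
D=-i\nabla,\qquad H=\al\cdot D+\beta,\qquad V=A_\mu\al^\mu,\qquad \square=-\p_t^2+\Delta,\qquad u[t]=(u(t),\p_tu(t)).
\]
In the Lorenz gauge $\p^\mu A_\mu=0$, the Cauchy problem reads
\begin{equation}\label{eq:main}
(-i\p_t+H)\psi=V\psi,\qquad -\square A_\mu=J_\mu,\qquad \psi(0)=\psi_0,\quad A[0]=(a,\dot a).
\end{equation}
Solutions of \eqref{eq:main} satisfy $\p^\mu J_\mu=0$. Hence $\|\psi(t)\|_{L^2}$ is constant and $\p^\mu A_\mu$ is a free wave. A solution of \eqref{eq:main} therefore solves \eqref{md} in the Lorenz gauge exactly when
\begin{equation}\label{eq:constraint}
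\dot a_0=\p_ja_j,\qquad \Delta a_0-\p_j\dot a_j=|\psi_0|^2 .
\end{equation}
Our estimates use neither \eqref{eq:constraint} nor the sign in front of $J_\mu$.

\subsection{Previous works}
The local theory goes back to Gross \cite{Gr}, and almost optimal regularity was reached by D'Ancona, Foschi and Selberg \cite{DFS}. Small global solutions were constructed by Georgiev \cite{Ge}, by Flato, Simon and Taflin \cite{FST}, who also built modified wave operators, and by Psarelli \cite{Ps}.

The closest works are those of Cho and Lee \cite{CL} and of Herr, Ifrim and Spitz \cite{HIS}. They independently proved modified scattering with three Lorentz vector fields and no support assumption. The proof in \cite{CL} follows the space-time resonance analysis of Ionescu and Pausader \cite{IP}. It controls the spinor profile in $L^\infty_\xi$, and it uses phase space decompositions and normal forms in the energy estimates as well as in the asymptotics. The proof in \cite{HIS} propagates the bound $\|\psi\|_{L^6}+\|A\|_{L^\infty}\les\ve t^{-1}$ by estimates in regions at dyadic distance from the light cone and by testing with wave packets. It needs fewer derivatives and gives pointwise expansions inside the cone. We do not recover those refinements.

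Borges \cite{Bo} has recently adapted the method of \cite{HIS} to a Dirac--wave system. An obstruction to linear scattering for \eqref{md} is proved in \cite{CL2}.

\subsection{Main theorem}
Let $\bra\xi=(1+|\xi|^2)^{1/2}$ and $\Pi_\theta=\frac12(1+\theta H/\bra D)$ for $\theta=\pm$. The letter $Z$ stands for any of the six Lorentz fields
\[
\Omega_{jk}=x_j\p_k-x_k\p_j,\qquad \Gamma_j=t\p_j+x_j\p_t,
\]
and $Z^I$ for a product of $|I|$ of them in any order. With $\p=(\p_t,\nabla)$, set $\cV_n=\{\p^bZ^I:|b|+|I|\le n\}$.

Fix $\ell\ge3$ and integers $N(0),\dots,N(\ell)$ such that
\begin{equation}\label{eq:N}
N(0)\ge2N(1),\qquad N(n)\ge N(n+1)+10\quad(0\le n<\ell),\qquad N(\ell)\ge10 .
\end{equation}
For a parameter $0\le\gamma\le\frac14$, define
\[
\omega_k(\xi)=|\xi|^{\frac12+\gamma}\bra\xi^{k-\gamma},\qquad
\|(f,g)\|_{\cH^k}=\big\|\omega_k\,(\wh f,|\xi|^{-1}\wh g)\big\|_{L^2}.
\]
This norm is conserved by free waves and decreases as $\gamma$ increases. The setting of \cite{CL} is
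\begin{equation}\label{eq:CLsetting}
\ell=3,\qquad (N(0),N(1),N(2),N(3))=(70,30,20,10),\qquad \gamma=0 .
\end{equation}

\begin{thm}\label{mainthm}
Let $0<\zeta\le\frac1{100}$ and $0<\bar\delta<1$. There are $\ka,\ve_0>0$ with the following property. Let $0\le\gamma\le\ka$ and suppose that
\begin{equation}\label{eq:data}
\sum_{n=0}^\ell\Big(\|\bra x^n\psi_0\|_{H^{N(n)+n}}
+\big\|\omega_{N(n)}|\xi|^n\big(\nabla^n\wh a,\ |\xi|^{-1}\nabla^n\wh{\dot a}\big)\big\|_{L^2(\R^3\setminus0)}\Big)\le\ve\le\ve_0 .
\end{equation}
\begin{itemize}
\item[(i)] Problem \eqref{eq:main} has a unique solution with $(\psi,A[\cdot])\in C([0,\infty);H^{N(0)}\times\cH^{N(0)})$.

\item[(ii)] Let $K(s)$ be the largest integer with $2^{K(s)}\le\bra s^{-\frac23-2\zeta}$, and let
\[
B_\theta(t,\xi)=\Pi_\theta(\xi)\al^\mu\int_0^t(P_{\le K(s)}A_\mu)\Big(s,\theta\frac{s\xi}{\bra\xi}\Big)\,ds .
\]
There are solutions $\psi^\infty\in C(\R;L^2)$ of $(-i\p_t+H)\psi^\infty=0$ and $A^\infty\in C(\R;\dot H^{\frac12+\zeta})$ of $\square A^\infty=0$ such that, for $t\ge0$,
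\[
\|\Pi_\theta\psi(t)-e^{iB_\theta(t,D)}\Pi_\theta\psi^\infty(t)\|_{L^2}
+\|A[t]-A^\infty[t]\|_{\dot H^{\frac12+\zeta}\times\dot H^{-\frac12+\zeta}}\les\ve^2\bra t^{-\zeta}.
\]

\item[(iii)] For $0\le n\le\ell$, $\cL\in\cV_n$ and $t\ge0$,
\begin{equation}\label{eq:thm-energy}
\|\cL\Pi_\theta\psi(t)\|_{H^{N(n)}}+\|(\cL A)[t]\|_{\cH^{N(n)}}\les\ve\bra t^{\bar\delta}.
\end{equation}
For $\cL=\p^bZ^I\in\cV_\ell$ with $|I|<\ell$,
\begin{equation}\label{eq:thm-decay}
\|\cL\Pi_\theta\psi(t)\|_{L^\infty}+\|\cL A(t)\|_{L^\infty}\les\ve\bra t^{-1+\bar\delta}.
\end{equation}
\end{itemize}
\end{thm}

The hypothesis of \cite[Theorem 1.1]{CL} is the smallness of
\begin{equation}\label{eq:CLdata}
\|\bra\xi^{20}|\xi|^{\frac12}\wh{\psi_0}\|_{L^\infty}
+\sum_{n=0}^3\big\|\bra x^n\bra D^n\big(\psi_0,|D|^{\frac12}a,|D|^{\frac12}\dot a\big)\big\|_{H^{N(n)}} .
\end{equation}
Its conclusions are (i)--(iii) in the setting \eqref{eq:CLsetting}, for some small exponents, except that \eqref{eq:thm-decay} is asserted for all $\cL\in\cV_3$. The decay lemmas of \cite{CL} cover only $\cV_2$, and the restriction $|I|<\ell$ cannot be removed.

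\begin{prop}\label{prop:counter}
Let $|I|=3$ and $c>0$. There are data which satisfy \eqref{eq:constraint}, have arbitrarily small norm \eqref{eq:CLdata}, and give $\sup_{t\ge1}t^c\|Z^IA(t)\|_{L^\infty}=\infty$.
\end{prop}

\begin{rem}
(1) In the setting \eqref{eq:CLsetting}, the norm \eqref{eq:CLdata} controls the norm in \eqref{eq:data}, even without its first term. Indeed, with $G=|\xi|^{1/2}(\wh a,\wh{\dot a})$, it controls $\|\bra\xi^{N(n)+n}\nabla^jG\|_{L^2}$ for $j\le n$, and
\[
|\xi|^{n+\frac12}|\nabla^n(\wh a,\wh{\dot a})|\les\sum_{j\le n}|\xi|^j|\nabla^jG| .
\]
After division by $|\xi|$, the only term singular at the origin is $|\xi|^{-1}G$, and Hardy's inequality bounds it. So Theorem \ref{mainthm} contains every assertion of \cite[Theorem 1.1]{CL} apart from the one refuted by Proposition \ref{prop:counter}. Taking $\ell=4$ gives that assertion for smoother data with a fourth weight.

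(2) The theorem of \cite{CL} has to be read as a statement about \eqref{eq:main}. If \eqref{eq:CLdata} is finite, then $G$ is bounded, and letting $\xi\to0$ in \eqref{eq:constraint} forces $\psi_0=0$. This is the charge problem discussed in \cite{HIS}. Choosing $\gamma>0$ avoids it. For instance, \eqref{eq:constraint} and \eqref{eq:data} then both hold if $\psi_0$ is a small Schwartz function, $a_0=\Delta^{-1}|\psi_0|^2$, and the other data vanish.
\end{rem}

\subsection{Main idea}
We build the bootstrap on the sharp bound $\|\psi(t)\|_{L^4}\les\ve t^{-3/4}$. The exponent $4$ has two advantages.

First, $t^{-3/4}$ has bounded $L^{4/3}$ norm on every dyadic time interval. On such an interval, multiplication by $\psi$ therefore maps $L^4_{t,x}$ to $L^1_tL^2_x$ and $L^\infty_tL^2_x$ to $L^{4/3}_{t,x}$, with norm $O(\ve)$. These are the spaces in the charge estimate and in the original Strichartz inequality. The energy estimates thus reduce to H\"older's inequality and interpolation, and they need no sharp bound for $A$ itself.

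Second, $4$ lies strictly below the Sobolev exponent $6$. One Lorentz boost bounds the profile $\wh\phi_\theta$ in $H^1_\xi\subset L^6_\xi$, with very slow growth. If $|\wh\phi_\theta|$ converges in $L^2_\xi$ at a polynomial rate, then it stays bounded in $L^4_\xi$ by interpolation, and this gives back the sharp decay. So the asymptotic equation is needed only in $L^2$, which is the norm in part (ii). There it takes one Taylor expansion and one integration by parts in time.

The argument needs no classification of resonances, bilinear multiplier estimates, phase space decompositions or wave packets. Apart from standard inequalities and local theory, we quote only the Strichartz inequality and two classical facts on the free Klein--Gordon group.

Several ingredients are borrowed. The phase $B_\theta$ and the splitting of the error in Section \ref{sec:spinor} come from \cite{CL}. The graded growth rates and the conversion of boosts into weights come from \cite{IP,CL}. Closing the scale-invariant energy with a sharp Lebesgue bound for $\psi$ is the strategy of \cite{HIS}. Recovering sharp decay from the modulus of the profile goes back to Hayashi and Naumkin \cite{HN}; see also \cite{KP}, and \cite{HX} for a recent use of $L^2$ asymptotics in a Hartree problem. The vector field method is due to Klainerman \cite{Kl}, and we use the spinorial form found in \cite{Ba}. We claim no novelty for the linear estimates.

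\subsection{Organization of the paper}
Section \ref{sec:pre} contains the local theory and the commuted equations. Sections \ref{sec:linear} and \ref{sec:nonlinear} state the a priori assumptions and derive decay from them. Section \ref{sec:proof} reduces Theorem \ref{mainthm} to four propositions, which are proved in Sections \ref{sec:energy}--\ref{sec:gauge}. Proposition \ref{prop:counter} is proved in Section \ref{sec:gauge}.

\subsection{Notations}
\begin{enumerate}
\item (Norms) $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, and $\cS$ is the Schwartz class.
\item (Constants) Implicit constants may depend on $\ell$, $N(\cdot)$, $\zeta$ and $\bar\delta$.
\item (Frequency cutoffs) We fix a real radial $\rho\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and set $P_{\le k}=\rho(D/2^k)$ and $P_{>k}=1-P_{\le k}$.
\item (Multipliers) A multiplier $m(D)$ has order zero if $|\nabla^jm|\les_j\bra\xi^{-j}$ for all $j$. It is then bounded on $W^{k,p}$ for $1<p<\infty$, and for the norms $\|\bra x\,\cdot\,\|_{H^k}$.
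\end{enumerate}

\section{Preliminaries}\label{sec:pre}

\subsection{Set up}\label{sec:setup}
Let $Y^k=H^k\times\cH^k$. Since $L^{3/2}\subset\dot H^{-1/2}$, we have
\begin{equation}\label{eq:embed}
\|(0,F)\|_{\cH^k}\les\|F\|_{W^{k,3/2}}.
\end{equation}
For integers $k\ge2$, Sobolev's inequality gives
\begin{equation}\label{eq:algebra}
\|fu\|_{H^k}\les\|(f,0)\|_{\cH^k}\|u\|_{H^k},\qquad \|uv\|_{W^{k,3/2}}\les\|u\|_{H^k}\|v\|_{H^k}.
\end{equation}
For the first bound, place $P_{\le0}f$ in $W^{k,\infty}$ and $P_{>0}f$ in $H^k$.

Thus \eqref{eq:main} is a bounded quadratic perturbation of a unitary group on $Y^{N(0)}$. It has a unique local solution, which depends continuously on the data and continues as long as its norm stays bounded. For Schwartz data the solution is smooth in $t$ with values in $\cS$. Indeed, higher regularity persists by the usual tame estimates, and then $(\psi,A,\p A)$ solves a linear symmetric hyperbolic system whose coefficients are bounded together with all their derivatives.

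Schwartz data are dense for the norm in \eqref{eq:data}. For $(a,\dot a)$, multiply the Fourier transform by $\rho(\xi/R)-\rho(R\xi)$ and then mollify. We work with Schwartz data, and remove this restriction in Section \ref{sec:proof}.

\subsection{Vector fields on the Dirac and Maxwell parts}
Let $\cD=\p_t+iH$, so that $\cD\psi=iV\psi$. Put
\[
\widetilde\Omega_{jk}=\Omega_{jk}+\tfrac12\al^j\al^k,\qquad \widetilde\Gamma_j=\Gamma_j-\tfrac12\al^j .
\]
The anticommutation relations give
\begin{equation}\label{eq:commute}
\cD\widetilde\Omega_{jk}=\widetilde\Omega_{jk}\cD,\qquad \cD\widetilde\Gamma_j=(\Gamma_j+\tfrac12\al^j)\cD,\qquad \square Z=Z\square .
\end{equation}
We define
\[
\psi^I=\widetilde Z^I\psi,\qquad \phi^I=e^{itH}\psi^I,\qquad A^I=Z^IA,\qquad J^I=Z^IJ,\qquad \phi_\theta=e^{i\theta t\bra D}\Pi_\theta\psi .
\]
The families $(Z^I\psi)_{|I|\le n}$ and $(\psi^I)_{|I|\le n}$ are combinations of each other with constant matrix coefficients. For constant matrices $S,S'$ and a matrix function $U$,
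\[
(Z+S')(Uu)=U(Z+S)u+(ZU+S'U-US)u .
\]
By induction we obtain
\begin{align}
\cD\psi^I&=iV\psi^I+\sum_{|I_1|+|I_2|=|I|,\ |I_1|\ge1}V^{I_1}\psi^{I_2},\label{eq:dirac-I}\\
-\square A^I_\mu&=J^I_\mu=\sum_{|I_1|+|I_2|\le|I|}(\psi^{I_1})^\dagger S_\mu^{I_1I_2}\psi^{I_2}.\label{eq:wave-I}
\end{align}
Here the $S_\mu^{I_1I_2}$ are constant matrices, and $V^{I_1}$ denotes a combination of the $A_\mu^{I'}$, $|I'|\le|I_1|$, with constant matrix coefficients.

\begin{lemma}\label{lem:data}
Assume \eqref{eq:data} and let $n\le\ell$. Then $\|(\psi^I(0),A^I[0])\|_{Y^{N(n)}}\les\ve$ for $|I|\le n$, and $\|\bra x\psi^I(0)\|_{H^{N(n)}}\les\ve$ for $|I|<n$.
\end{lemma}

\begin{proof}
At $t=0$, the functions $Z^Iu$ and $\p_tZ^Iu$ are combinations of $x^b\p^cu$ and of $x^b\p^c\p u$, respectively, with $|b|=|c|\le|I|$. We eliminate time derivatives by \eqref{eq:main}.

The linear terms in $\psi^I(0)$, and in $x\psi^I(0)$ if $|I|<n$, have the form $x^b\nabla^c\psi_0$ with $|b|,|c|\le n$. The Fourier transforms of the linear terms in $A^I(0)$ and $|D|^{-1}\p_tA^I(0)$ are bounded by
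$\sum_{j\le n}|\xi|^j(|\nabla^j\wh a|+|\xi|^{-1}|\nabla^j\wh{\dot a}|)$. All of these are controlled by \eqref{eq:data}.

Nonlinear terms occur only for $n\ge1$. Each is $x^b$, with $|b|\le n$, times a product of derivatives of the data of order less than $n$, and at least one factor is a spinor. That factor, together with $x^b$, is $O(\ve)$ in $H^{N(n)+1}$. The other factors are $O(\ve)$ in $W^{N(n)+1,6}\cap W^{N(n)+1,\infty}$, since $N(0)\ge N(n)+10n$. So the term is $O(\ve^2)$ in $H^{N(n)+1}\cap W^{N(n),3/2}$, which suffices by \eqref{eq:embed}.
\end{proof}

\section{Linear estimates}\label{sec:linear}

\subsection{A priori assumption}
Let $\sigma$ be the absolute constant of Lemma \ref{lem:KG} below. Set
\[
\ka=\frac{\min(\zeta,\bar\delta,\sigma)}{10^{\ell+1}\,\ell},\qquad h_n=10^n\ka,\qquad d_0=0,\qquad d_n=8h_n\quad(n\ge1).
\]
If $n_1+n_2\le n$, then
\begin{gather}
d_{n_1}+d_{n_2}\le d_n,\qquad h_{n_1+1}+h_{n_2}\le h_{n+1}+\ka,\label{eq:index1}\\
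h_{n_1}+d_{n_2}\le h_n\quad\text{provided that $n_1\ge1$ or $n_2=0$.}\label{eq:index2}
\end{gather}
The energies and the weighted energies are
\begin{align*}
E_n(t)&=\sum_{|I|\le n}\Big(\|\psi^I(t)\|_{H^{N(n)}}+\|A^I[t]\|_{\cH^{N(n)}}+\|A^I\|_{L^4([0,t];W^{N(n),4})}\Big),&&0\le n\le\ell,\\
X_n(t)&=\sum_{|I|\le n}\|\bra x\phi^I(t)\|_{H^{N(n+1)}},&&0\le n<\ell .
\end{align*}
Let $\ve_1=M\ve$, where $M\ge1$ will be chosen later and $\ve\le M^{-2}$. Then $\ve_1^2\le\ve\le\ve_1\le1$. We assume that, for $0\le t\le T$ and all $n$ as above,
\begin{equation}\label{eq:boot}
E_n(t)\le\ve_1\bra t^{h_n},\qquad X_n(t)\le\ve_1\bra t^{h_{n+1}+2\ka},\qquad \|\psi(t)\|_{W^{N(1),4}}\le\ve_1\bra t^{-\frac34}.
\end{equation}
The implicit constants in all consequences of \eqref{eq:boot} are independent of $M$ and $T$.

\subsection{Time decay estimates}
Write $\|f\|_\Sigma=\|f\|_{H^{10}}+\|\bra xf\|_2$.

\begin{lemma}[Dirac part]\label{lem:KG}
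There is an absolute constant $\sigma>0$ such that, for $t\ge1$ and $2\le p<6$,
\begin{align}
t^{\frac34}\|e^{\pm it\bra D}f\|_4+\|\bra\xi^{\frac54}\wh f\|_4&\les\|f\|_{H^6}^{\frac14}\|\bra xf\|_2^{\frac34}\les\|f\|_2^{\frac1{10}}\|f\|_\Sigma^{\frac9{10}},\label{eq:KG1}\\
t^{\frac34}\|e^{\pm it\bra D}f\|_4&\les\|\bra\xi^{\frac54}\wh f\|_4+t^{-\sigma}\|f\|_\Sigma,\label{eq:KG2}\\
t^{\frac32-\frac3p}\|e^{\pm it\bra D}f\|_p&\les_p\|\bra xf\|_{H^2}.\label{eq:KG3}
\end{align}
\end{lemma}

\begin{proof}
Let $f_0=P_{\le0}f$ and $f_k=(P_{\le k}-P_{\le k-1})f$ for $k\ge1$. The dispersive estimate for the Klein--Gordon group \cite{Br,GV} states that
\[
\|e^{\pm it\bra D}f_k\|_p\les\big(2^{\frac{5k}2}t^{-\frac32}\big)^{1-\frac2p}\|f_k\|_{p'},\qquad 2\le p\le\infty .
\]
For $p<6$ we have $\|f_k\|_{p'}\les\|\bra xf_k\|_2\les2^{-2k}\|\bra xf\|_{H^2}$, and \eqref{eq:KG3} follows.

By the case $p=4$ and the Hausdorff--Young inequality, the left side of \eqref{eq:KG1} is $\les\sum_k2^{5k/4}\|f_k\|_{4/3}$. H\"older's inequality gives $\|g\|_{4/3}\les R^{3/4}\|g\|_2+R^{-1/4}\|xg\|_2$ for every $R>0$. Hence
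\[
\|f_k\|_{4/3}\les\|f_k\|_2^{\frac14}\|xf_k\|_2^{\frac34}\les2^{-\frac{3k}2}\|f\|_{H^6}^{\frac14}\|\bra xf\|_2^{\frac34}.
\]
We sum in $k$ and interpolate $H^6$ between $L^2$ and $H^{10}$ to get \eqref{eq:KG1}.

For \eqref{eq:KG2} we use the stationary phase expansion for Schwartz data \cite[Section 7.2]{Ho}. If $g\in\cS$, then
\[
e^{\pm it\bra D}g(x)=c_\pm\mathbf 1_{|x|<t}\,e^{\pm i\tau}t^{-\frac32}\bra{\xi_*}^{\frac52}\wh g(\xi_*)+O\big(q(g)(t+|x|)^{-\frac52}\big),
\]
where $\tau=(t^2-|x|^2)^{1/2}$ and $\xi_*=\mp x/\tau$. By the uniform boundedness principle we may take $q$ to be a continuous seminorm on $\cS$. Since $dx=t^3\bra{\xi_*}^{-5}d\xi_*$, it follows that
\[
t^{\frac34}\|e^{\pm it\bra D}g\|_4\les\|\bra\xi^{\frac54}\wh g\|_4+t^{-1}q(g).
\]
Take $g=\rho(x/R)\rho(D/R)f$ with $R\ge1$. Then $q(g)\les R^{C_0}\|f\|_2$ for an absolute constant $C_0$. Also $\|g\|_\Sigma\les\|f\|_\Sigma$ and $\|f-g\|_2\les R^{-1}\|f\|_\Sigma$. Applying \eqref{eq:KG1} to $f-g$, we find
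\[
t^{\frac34}\|e^{\pm it\bra D}f\|_4\les\|\bra\xi^{\frac54}\wh f\|_4+\big(R^{-\frac1{10}}+t^{-1}R^{C_0}\big)\|f\|_\Sigma .
\]
It remains to choose $R=t^{1/(C_0+1)}$.
\end{proof}

\begin{lemma}[Maxwell part]\label{lem:wave}
Let $u$ be smooth in time with values in $\cS$, and let $k\ge2$. At each time $t\ge1$,
\begin{align}
t^{1-\ka}\big(\|u\|_{W^{k-1,\infty}}+\|\p_tu\|_{W^{k-2,\infty}}\big)&\les\sum_{|I|\le1}\|(Z^Iu)[t]\|_{\cH^k}+\|x\square u\|_{W^{k,3/2}},\label{eq:wave1}\\
t\|\nabla u\|_{W^{k-1,\infty}}&\les\sum_{|I|\le2}\|\p Z^Iu\|_{H^k}+t\|\square u\|_{H^k}.\label{eq:wave2}
\end{align}
\end{lemma}

\begin{proof}
Let $s=\frac12+\ka$. For a free wave $w$, let $\|w\|_*$ be the conserved $\dot H^s\times\dot H^{s-1}$ norm of its Cauchy data. We first show that
\begin{equation}\label{eq:freewave}
t^{1-\ka}\|w(t)\|_\infty\les\|w\|_*+\sum_j\|\Gamma_jw\|_* .
\end{equation}
By scaling we may take $t=1$. Let $w[0]=(f,g)$, and let $\mathbb S$ be the unit sphere centered at $x$. With $r=2/(1-\ka)$, the trace theorem gives $\|h\|_{L^r(\mathbb S)}\les\|h\|_{\dot H^s}$. Since $r'<2$, the function $|y|^{-1}$ is bounded in $L^{r'}(\mathbb S)$, uniformly in $x$. Kirchhoff's formula and H\"older's inequality now give
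\[
|w(1,x)|\les\int_{\mathbb S}\big(|f|+|\nabla f|+|g|\big)\les\|f\|_{\dot H^s}+\sum_j\big(\|y_j\nabla f\|_{\dot H^s}+\|y_jg\|_{\dot H^s}\big).
\]
We have $(\Gamma_jw)[0]=(y_jg,\p_jf+y_j\Delta f)$. The second component has Fourier transform $-i(|\xi|^2\p_j\wh f+\xi_j\wh f)$, so it controls $\||\xi|^{s+1}\p_j\wh f\|_2$ up to $\|f\|_{\dot H^s}$. This proves \eqref{eq:freewave}.

Now fix $t$ and let $w$ be the free wave with $w[t]=u[t]$. Then $(\Gamma_jw)[t]=(\Gamma_ju)[t]+(0,x_j\square u(t))$. Apply \eqref{eq:freewave} to $\p^bw$ for $|b|\le k-1$. The commutators $[\Gamma_j,\p]$ are translations, and $|\xi|^s\bra\xi^{k-1}\le\omega_k$ because $\gamma\le\ka$. Together with \eqref{eq:embed}, this gives \eqref{eq:wave1}.

In the region $|x|\ge t/2$, the bound \eqref{eq:wave2} follows from $|x||f(x)|\les\sum_{|I|\le2}\|\Omega^If\|_{H^1}$. This is Sobolev's inequality on $S^2$ combined with $R^2\int_{S^2}|f(R\omega)|^2d\omega\le2\|f\|_2\|\nabla f\|_2$.

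For the interior we use a familiar identity (cf.\ \cite{LM}). Let $y=x/t$ and $|y|\le\frac34$. We compute modulo combinations of $t^{-1}\p u$ and $t^{-1}\p\Gamma_ju$ whose coefficients are smooth in $y$. Differentiating $\Gamma_ju$ gives
\[
\p_t\p_ju\equiv-y_j\p_t^2u,\qquad \p_i\p_ju\equiv y_iy_j\p_t^2u,\qquad\text{and hence}\qquad \p_i\p_ju\equiv-\frac{y_iy_j}{1-|y|^2}\square u .
\]
Let $\chi\in C_c^\infty(B(0,\frac34))$ equal $1$ on $B(0,\frac12)$, and put $f=\chi(x/t)\nabla u$. Then $t\|\nabla f\|_{H^k}$ is bounded by the right side of \eqref{eq:wave2}. Finally, $\|f\|_{W^{k-1,\infty}}\les\|f\|_{W^{k,6}}\les\|\nabla f\|_{H^k}$.
\end{proof}

\subsection{Standard tools}
The Gagliardo--Nirenberg inequality \cite{Ni} states that, for $1\le p_1,p_2\le\infty$ and $0\le j\le k$,
\begin{equation}\label{eq:GN}
\|\nabla^jf\|_p\les\|f\|_{p_1}^{1-j/k}\|\nabla^kf\|_{p_2}^{j/k},\qquad \frac1p=\frac{1-j/k}{p_1}+\frac{j/k}{p_2}.
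\end{equation}
With the inequalities of H\"older and Young it yields, for $\frac1r=\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}$,
\begin{equation}\label{eq:Moser}
\big\||\nabla^jf|\,|\nabla^{k-j}g|\big\|_r\les\|f\|_{p_1}\|\nabla^kg\|_{q_1}+\|\nabla^kf\|_{p_2}\|g\|_{q_2}.
\end{equation}

\begin{lemma}\label{lem:Str}
For integers $k\ge0$ and $t\ge0$,
\[
\|u[t]\|_{\cH^k}+\|u\|_{L^4([0,t];W^{k,4})}\les\bra t^\gamma\|u[0]\|_{\cH^k}+\|\square u\|_{L^{4/3}([0,t];W^{k,4/3})}.
\]
\end{lemma}

\begin{proof}
For $\gamma=0$ this is the Strichartz inequality \cite{St,KT}, applied to the derivatives of $u$. For $\gamma>0$ it therefore suffices to bound the $L^4$ norm of a free wave. On frequencies $|\xi|\ge\bra t^{-1}$, use the case $\gamma=0$ and $(\bra\xi/|\xi|)^\gamma\les\bra t^\gamma$. On the remaining frequencies, $\dot H^{3/4}\subset L^4$ bounds the $W^{k,4}$ norm at each time by $\bra t^{\gamma-1/4}\|u[0]\|_{\cH^k}$.
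\end{proof}

The next lemma says that a slowly varying potential may be evaluated along the classical trajectories.

\begin{lemma}\label{lem:freeze}
Let $u=e^{-i\theta t\bra D}f$ with $t\ge0$, and let $U(x)$ be a matrix function with $\wh U\in L^1$. Then
\[
\Big\|\wh{Uu}(\xi)-U\Big(\theta\frac{t\xi}{\bra\xi}\Big)\wh u(\xi)\Big\|_{L^2_\xi}\les\|\bra xf\|_2\int\big(|\eta|+t|\eta|^2\big)|\wh U(\eta)|\,d\eta .
\]
\end{lemma}

\begin{proof}
By Fourier inversion it is enough to take $U=e^{ix\cdot\eta}$. The difference is then
\[
e^{-i\theta t\bra{\xi-\eta}}\wh f(\xi-\eta)-e^{-i\theta t(\bra\xi-\eta\cdot\xi/\bra\xi)}\wh f(\xi).
\]
The two phases differ by at most $t|\eta|^2$, and $\|\wh f(\cdot-\eta)-\wh f\|_2\le|\eta|\|\nabla\wh f\|_2$.
\end{proof}

\subsection{Profile estimates}
For $t\le1$, all the decay bounds below follow from the energy bounds and Sobolev's inequality. So the restriction $t\ge1$ in Lemmas \ref{lem:KG} and \ref{lem:wave} causes no difficulty.

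\begin{lemma}\label{lem:profile}
Assume \eqref{eq:boot}. Let $|I|\le n<\ell$ and $N=N(n+1)$. Then
\begin{gather}
\|\psi^I\|_{W^{N,4}}\les\ve_1\bra t^{-\frac34+d_n},\label{eq:L4}\\
\|\psi^I\|_{W^{N,3}}+\|\psi^I\|_{W^{N,6}}\les\ve_1\bra t^{-\frac12+d_n+\ka},\label{eq:L36}\\
x\psi^I=tDH^{-1}\psi^I+r^I\quad\text{with}\quad\|r^I\|_{H^N}\les X_n(t).\label{eq:xpsi}
\end{gather}
\end{lemma}

\begin{proof}
For $n=0$, the bound \eqref{eq:L4} is part of \eqref{eq:boot}. For $n\ge1$, apply \eqref{eq:KG1} to $\bra D^N\Pi_\theta\phi^I$ and note that $\frac14h_n+\frac34(h_{n+1}+2\ka)\le d_n$.

Interpolating \eqref{eq:L4} with $\|\psi^I\|_{H^N}+\|\psi^I\|_{W^{N,\infty}}\les\ve_1\bra t^{h_n}$ gives \eqref{eq:L36}.

Finally, differentiate $\wh{\psi^I}=\sum_\theta e^{-i\theta t\bra\xi}\Pi_\theta\wh{\phi^I}$ in $\xi$. This gives \eqref{eq:xpsi} with $r^I=\sum_\theta e^{-i\theta t\bra D}x\Pi_\theta\phi^I$.
\end{proof}

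\section{Nonlinear estimates}\label{sec:nonlinear}
We assume \eqref{eq:boot}, and we write $n_i=|I_i|$ for the orders in \eqref{eq:dirac-I} and \eqref{eq:wave-I}.

\subsection{Nonlinear estimates for the Maxwell part}
\begin{lemma}\label{lem:maxwell}
Let $|I|\le n<\ell$ and $N=N(n+1)$. Then
\begin{gather}
\|J^I\|_{H^N}\les\ve_1^2\bra t^{-\frac32+d_n},\qquad \|xJ^I\|_{W^{N,3/2}}\les\ve_1^2\bra t^{h_{n+1}},\label{eq:J}\\
\|A^I\|_{W^{N-1,\infty}}+\|\p_tA^I\|_{W^{N-2,\infty}}\les\ve_1\bra t^{-1+h_{n+1}+\ka}.\label{eq:Adecay}
\end{gather}
Moreover,
\begin{equation}\label{eq:gradA}
\|\nabla A\|_{W^{N(\ell)-1,\infty}}\les\ve_1\bra t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For the first bound in \eqref{eq:J}, place both factors of \eqref{eq:wave-I} in $W^{N,4}$ and use \eqref{eq:L4} and \eqref{eq:index1}. For the second, note that $DH^{-1}$ has order zero. By \eqref{eq:xpsi} and \eqref{eq:L36}, each term of $xJ^I$ is bounded in $W^{N,3/2}$ by
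\[
t\|\psi^{I_1}\|_{W^{N,3}}\|\psi^{I_2}\|_{W^{N,3}}+X_{n_1}\|\psi^{I_2}\|_{W^{N,6}}
\les\ve_1^2\big(\bra t^{d_n+2\ka}+\bra t^{-\frac12+2h_\ell}\big)\les\ve_1^2\bra t^{h_{n+1}}.
\]
Now \eqref{eq:Adecay} follows from \eqref{eq:wave1} and the bound for $E_{n+1}$.

For $|I|\le2$, the norm $\|J^I\|_{H^{N(3)}}$ is integrable in time. The usual energy inequality therefore gives $\|\p A^I(t)\|_{H^{N(3)}}\les\ve_1$, with no growth. Since $N(\ell)\le N(3)$, the estimate \eqref{eq:wave2} gives \eqref{eq:gradA}.
\end{proof}

\subsection{Nonlinear estimates for the Dirac part}
\begin{lemma}\label{lem:dirac}
For $|I|\le n<\ell$ we have $\|x\cD\psi^I\|_{H^{N(n+1)-1}}\les\ve_1^2\bra t^{h_{n+1}+2\ka}$.
\end{lemma}

\begin{proof}
By \eqref{eq:xpsi}, $\|x\psi^{I_2}\|_{H^{N(n+1)}}\les\ve_1\bra t^{1+h_{n_2}}$. In each term of \eqref{eq:dirac-I}, including the first, we estimate the potential by \eqref{eq:Adecay}. The result is $\ve_1^2\bra t^{h_{n_1+1}+h_{n_2}+\ka}$, and \eqref{eq:index1} applies.
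\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
In the following four propositions we assume \eqref{eq:data} and \eqref{eq:boot}, and all times lie in $[0,T]$.

\begin{prop}[Energy estimates]\label{prop:energy}
For $0\le n\le\ell$ we have $E_n(t)\les\ve\bra t^{h_n}$.
\end{prop}

\begin{prop}[Weighted energy estimates]\label{prop:weight}
For $0\le n<\ell$ we have $X_n(t)\les\ve\bra t^{h_{n+1}+2\ka}$.
\end{prop}

The identity $\al^jH+H\al^j=2D_j$ gives $\Pi_\theta\al^j\Pi_\theta=\theta\xi_j\bra\xi^{-1}\Pi_\theta$. Hence $B_\theta\Pi_\theta=\Lambda_\theta\Pi_\theta$, where
\[
\Lambda_\theta(t,\xi)=\int_0^t\Big(P_{\le K(s)}A_0+\theta\frac{\xi_j}{\bra\xi}P_{\le K(s)}A_j\Big)\Big(s,\theta\frac{s\xi}{\bra\xi}\Big)\,ds
\]
is a real scalar. In particular $e^{iB_\theta}\Pi_\theta=e^{i\Lambda_\theta}\Pi_\theta$. We set $g_\theta=e^{-i\Lambda_\theta}\wh{\phi_\theta}$.

\begin{prop}[Asymptotics and sharp decay of the spinor]\label{prop:spinor}
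For $t\le t'$,
\begin{align}
\|g_\theta(t')-g_\theta(t)\|_2&\les\ve_1^2\bra t^{-5\zeta},\label{eq:cauchy}\\
\|\psi(t)\|_{W^{N(1),4}}&\les\ve\bra t^{-\frac34}.\label{eq:sharp}
\end{align}
\end{prop}

\begin{prop}[Integrability of the current]\label{prop:current}
We have $\|J(t)\|_{\dot H^{-1/2+\zeta}}\les\ve_1^2\bra t^{-1-\zeta}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}]
\emph{Step 1: the bootstrap.} Let the data be Schwartz. If $M$ is large, Lemma \ref{lem:data} shows that \eqref{eq:boot} holds strictly at $t=0$. For large $M$, Propositions \ref{prop:energy}--\ref{prop:spinor} also improve \eqref{eq:boot} by a factor $\frac12$. Fix such an $M$ and let $\ve_0=M^{-2}$. By continuity and Section \ref{sec:setup}, the solution is global and satisfies \eqref{eq:boot} for all $t$, with $\ve_1\sim\ve$.

\emph{Step 2: part (iii).} If $m(D)$ has order zero, then so does $[\Omega_{jk},m(D)]$, and $[\Gamma_j,m(D)]=i(\p_jm)(D)\p_t$. So for $\cL\in\cV_n$, the function $\cL\Pi_\theta\psi$ is a sum of terms $m(D)\p^b\psi^I$ with $m$ of order zero. In each term $|b|+|I|\le n$, and $|I|$ is at most the number of Lorentz fields in $\cL$. It remains to estimate $\p^b\psi^I$ and $\p^bA^I$.

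Let $\mathbf u_j=(\psi^I,A^I[t])_{|I|\le j}$. By \eqref{eq:dirac-I} and \eqref{eq:wave-I},
\[
\p_t\mathbf u_j=\mathbf L\mathbf u_j+\mathbf Q(\mathbf u_j,\mathbf u_j).
\]
Here $\mathbf L$ is a differential operator that maps $Y^{k+1}$ to $Y^k$, and $\mathbf Q$ is bilinear and bounded on $Y^k$ for $k\ge2$, by \eqref{eq:algebra}. Differentiating repeatedly, we get
\[
\|\p^b\mathbf u_j\|_{Y^{N(j)-|b|}}\les\ve\bra t^{(|b|+1)h_j}\qquad\text{for }|b|+j\le\ell .
\]
If $|b|+j\le n$, then $N(j)-|b|\ge N(n)$. Since $(\ell+1)h_\ell\le\bar\delta$, this proves \eqref{eq:thm-energy}.

Next define $p\in(3,6)$ by $\frac32-\frac3p=1-\ka$, and let $\widetilde Y^k=W^{k,p}\times W^{k,\infty}\times W^{k-1,\infty}$. For $j<\ell$, the estimates \eqref{eq:KG3} and \eqref{eq:Adecay} give
\[
\|\mathbf u_j\|_{\widetilde Y^{N(j+1)-2}}\les\ve\bra t^{-1+h_{j+1}+3\ka}\le\ve\bra t^{-1+\bar\delta}.
\]
The maps $\mathbf L$ and $\mathbf Q$ have the same boundedness properties on the spaces $\widetilde Y^k$, $k\ge1$. So $\|\p^b\mathbf u_j\|_{\widetilde Y^1}$ obeys the same bound for $|b|\le\ell-j$, because $\ell-j\le N(j+1)-3$. Multipliers of order zero are bounded on $W^{1,p}\subset L^\infty$, and \eqref{eq:thm-decay} follows.

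\emph{Step 3: general data.} Approximate the data by Schwartz data in the norm of \eqref{eq:data}. The corresponding solutions are bounded in $Y^{N(0)}$ on bounded time intervals. By \eqref{eq:algebra} and Gronwall's inequality, they converge there to a solution of \eqref{eq:main}. This proves (i). By the equation, $\cL\Pi_\theta\psi(t)$ and $(\cL A)[t]$ converge as distributions for each $t$, so (iii) passes to the limit. The phases $\Lambda_\theta(t,\cdot)$ converge uniformly, so \eqref{eq:cauchy} passes to the limit. So does Proposition \ref{prop:current}.

\emph{Step 4: part (ii).} By \eqref{eq:cauchy}, $g_\theta(t)$ converges in $L^2$ to a function $g_\theta^\infty=\Pi_\theta g_\theta^\infty$. Let $\psi^\infty(t)=e^{-itH}\cF^{-1}(g_+^\infty+g_-^\infty)$. Then
\[
\|\Pi_\theta\psi(t)-e^{iB_\theta(t,D)}\Pi_\theta\psi^\infty(t)\|_2\sim\|g_\theta(t)-g_\theta^\infty\|_2\les\ve^2\bra t^{-5\zeta}.
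\]
Let $\mathbf S(t)$ be the wave group on $\dot H^{1/2+\zeta}\times\dot H^{-1/2+\zeta}$. This space contains $A[0]$ because $\gamma\le\zeta$. Define
\[
A^\infty[t]=\mathbf S(t)A[0]+\int_0^\infty\mathbf S(t-s)(0,J(s))\,ds .
\]
By Duhamel's formula and Proposition \ref{prop:current}, the norm of $A[t]-A^\infty[t]$ is $\les\ve^2\int_t^\infty\bra s^{-1-\zeta}ds\les\ve^2\bra t^{-\zeta}$.
\end{proof}

\section{Proof of the energy estimates}\label{sec:energy}
We prove Proposition \ref{prop:energy}. Let $|I|\le n\le\ell$ and $N=N(n)$.

\subsection{The bound on $\psi^I$}
Apply $\nabla^b$, $|b|\le N$, to \eqref{eq:dirac-I}. Since $V$ is Hermitian, the term $iV\nabla^b\psi^I$ drops out of the $L^2$ identity. With Lemma \ref{lem:data} we obtain
\begin{equation}\label{eq:charge}
\|\psi^I(t)\|_{H^N}\les\ve+\int_0^t\Big(\sum_{n_1\ge1,\ n_1+n_2\le n}\|V^{I_1}\|_{W^{N,4}}\|\psi^{I_2}\|_{W^{N,4}}+\sum_{|b|\le N}\|[\nabla^b,V]\psi^I\|_2\Big)ds .
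\end{equation}

In the first sum $N\le N(n_1)$ and $N\le N(n_2+1)$, so \eqref{eq:L4} applies. Consider the part of $[0,t]$ where $\bra s\sim2^j$. By H\"older's inequality in time and \eqref{eq:index2}, its contribution is at most
\begin{equation}\label{eq:holder}
\|V^{I_1}\|_{L^4_sW^{N,4}}\|\psi^{I_2}\|_{L^{4/3}_sW^{N,4}}\les\ve_1^2\,2^{j(h_{n_1}+d_{n_2})}\le\ve_1^2\,2^{jh_n}.
\end{equation}
The sum over $2^j\les\bra t$ is $\les\ve_1^2\bra t^{h_n}$.

Every term of the commutator has a derivative on $A$. If $n=\ell$, then \eqref{eq:gradA} bounds the commutator by $\ve_1^2\bra s^{-1+h_n}$. If $n<\ell$, then \eqref{eq:Moser} bounds it by
\[
\|\nabla A\|_\infty\|\psi^I\|_{H^{N-1}}+\|\nabla A\|_{W^{N-1,4}}\|\psi^I\|_4 .
\]
The first product is again $\les\ve_1^2\bra s^{-1+h_n}$. For $n=0$, the second product is integrated as in \eqref{eq:holder}, with $n_1=n_2=0$. For $1\le n<\ell$ we have $2N\le N(0)$, so \eqref{eq:GN}, \eqref{eq:gradA} and \eqref{eq:L4} bound it by
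\[
\|\nabla A\|_\infty^{\frac12}\|\nabla A\|_{H^{2N-2}}^{\frac12}\|\psi^I\|_4\les\ve_1^2\bra s^{-\frac54+\ka+d_n},
\]
which is integrable. In all cases \eqref{eq:charge} gives $\|\psi^I(t)\|_{H^N}\les\ve+\ve_1^2\bra t^{h_n}$.

\subsection{The bound on $A^I$}
We claim that
\[
\|J^I(s)\|_{W^{N,4/3}}\les\ve_1^2\bra s^{-\frac34+h_n}.
\]
For $n=0$, the inequality \eqref{eq:Moser} bounds the left side by $\|\psi\|_{H^N}\|\psi\|_4$, and the claim follows from \eqref{eq:boot}. For $n\ge1$ we may assume $n_2\le n_1$ in \eqref{eq:wave-I}, so that $n_2<n$. Each term is then bounded by $\|\psi^{I_1}\|_{H^N}\|\psi^{I_2}\|_{W^{N,4}}$, and the claim follows from \eqref{eq:L4} and \eqref{eq:index2}.

Lemmas \ref{lem:Str} and \ref{lem:data} now give
\[
\|A^I[t]\|_{\cH^N}+\|A^I\|_{L^4([0,t];W^{N,4})}\les\ve\bra t^\gamma+\ve_1^2\bra t^{h_n}.
\]
Since $\gamma\le h_n$ and $\ve_1^2\le\ve$, Proposition \ref{prop:energy} is proved. \qed

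\section{Proof of the weighted energy estimates}\label{sec:weight}
Let $|I|\le n<\ell$ and $N=N(n+1)$. Fix $t$, and let $w(s)=e^{-isH}\phi^I(t)$ be the free Dirac wave with $w(t)=\psi^I(t)$. By \eqref{eq:commute}, $\widetilde\Gamma_jw$ is also a free Dirac wave. Its values at times $0$ and $t$ are
\[
(\widetilde\Gamma_jw)(0)=\big(-iHx_j+\tfrac12\al^j\big)\phi^I(t),\qquad
(\widetilde\Gamma_jw)(t)=\big(\widetilde\Gamma_j\psi^I-x_j\cD\psi^I\big)(t).
\]
These two functions have the same $H^{N-1}$ norm. Since $\|Hf\|_{H^{N-1}}=\|f\|_{H^N}$, it follows that
\[
\|\bra x\phi^I(t)\|_{H^N}\les E_{n+1}(t)+\|x\cD\psi^I(t)\|_{H^{N-1}}.
\]
Proposition \ref{prop:weight} now follows from Proposition \ref{prop:energy} and Lemma \ref{lem:dirac}. \qed

\section{Asymptotic behavior of the spinor field}\label{sec:spinor}
We prove Proposition \ref{prop:spinor}.

\subsection{Proof of \eqref{eq:cauchy}}
Let $K=K(t)$ and $\lambda=2^K\sim\bra t^{-\frac23-2\zeta}$. By \eqref{eq:boot} and \eqref{eq:Adecay},
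\[
\lambda^{-\gamma}E_0\les\ve_1\bra t^{2\ka},\qquad X_0\le\ve_1\bra t^{12\ka},\qquad \|A\|_\infty\les\ve_1\bra t^{-1+11\ka}.
\]
The first of these bounds and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hilo}
\|P_{>K}A\|_2\les\ve_1\lambda^{-\frac12}\bra t^{2\ka},\qquad \|\cF(P_{\le K}\p A)\|_1\les\ve_1\lambda^2\bra t^{2\ka}.
\end{equation}

The profile satisfies $\p_t\wh{\phi_\theta}=ie^{i\theta t\bra\xi}\Pi_\theta\wh{V\psi}$. The high frequencies of $V$ contribute
\[
\|(P_{>K}V)\psi\|_2\les\|P_{>K}A\|_2^{\frac12}\|A\|_\infty^{\frac12}\|\psi\|_4\les\ve_1^2\bra t^{-\frac{13}{12}+\frac\zeta2+7\ka}.
\]
For the low frequencies, write $\psi=\sum_{\theta'}e^{-i\theta't\bra D}\phi_{\theta'}$ and apply Lemma \ref{lem:freeze} with $U=P_{\le K}V(t)$. By \eqref{eq:hilo}, the error is
\[
\les\ve_1^2(\lambda^2+t\lambda^3)\bra t^{14\ka}\les\ve_1^2\bra t^{-1-6\zeta+14\ka}.
\]
Both bounds are $\les\ve_1^2\bra t^{-1-5\zeta}$.

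Put $U_\theta(t,\xi)=(P_{\le K}V)(t,\theta t\xi/\bra\xi)$. Then $\Pi_\theta U_\theta\Pi_\theta=(\p_t\Lambda_\theta)\Pi_\theta$, so the phase removes the term with $\theta'=\theta$. We are left with
\begin{equation}\label{eq:ode}
\p_tg_\theta=ie^{2i\theta t\bra\xi}G+\mathcal R,\qquad G=e^{-i\Lambda_\theta}\Pi_\theta U_{-\theta}\wh{\phi_{-\theta}},\qquad \|\mathcal R\|_2\les\ve_1^2\bra t^{-1-5\zeta}.
\end{equation}

Consider a maximal interval on which $K$ is constant. On it we have $|U_{-\theta}|+|\p_t\Lambda_\theta|\les\|A\|_\infty$ and $|\p_tU_{-\theta}|\les\|P_{\le K}\p A\|_\infty$. Also $\|\p_t\phi_{-\theta}\|_2\les\|A\|_\infty\|\psi\|_2$. By \eqref{eq:hilo} and the conservation of charge,
\[
\|G\|_2\les\ve_1^2\bra t^{-1+11\ka},\qquad
\|\p_tG\|_2\les\big(\|A\|_\infty^2+\|P_{\le K}\p A\|_\infty\big)\|\psi\|_2\les\ve_1^2\bra t^{-\frac43}.
\]
Let $t\le t'$ lie in the closure of this interval. We integrate \eqref{eq:ode} over $[t,t']$, and in the first term we integrate by parts once, using $2\bra\xi\ge2$. This gives
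\[
\|g_\theta(t')-g_\theta(t)\|_2\les\ve_1^2\big(\bra t^{-\frac13}+\bra t^{-5\zeta}\big).
\]
The values of $\bra t$ at the jumps of $K$ form a geometric progression. Summing over the intervals therefore proves \eqref{eq:cauchy}.

\subsection{Proof of \eqref{eq:sharp}}
Let $f(t)=\bra D^{N(1)}\phi_\theta(t)$. Propositions \ref{prop:energy} and \ref{prop:weight} give
\begin{equation}\label{eq:Sigma}
\|f(t)\|_\Sigma\les\ve\bra t^{12\ka}.
\end{equation}
For $t\le t'\le2t+1$, consider the difference of moduli
\[
F=|\wh f(t')|-|\wh f(t)|=\bra\xi^{N(1)}\big(|g_\theta(t')|-|g_\theta(t)|\big).
\]
The second equality holds because $\Lambda_\theta$ is real. By \eqref{eq:cauchy}, Proposition \ref{prop:energy} and $2N(1)\le N(0)$,
\[
\|F\|_2\le\|g_\theta(t')-g_\theta(t)\|_2^{\frac12}\,\big\|\bra\xi^{N(0)}\big(g_\theta(t')-g_\theta(t)\big)\big\|_2^{\frac12}\les\ve\bra t^{-2\zeta}.
\]
Since $\big|\nabla|\wh f|\big|\le|\nabla\wh f|$ almost everywhere, \eqref{eq:Sigma} also gives $\|\cF^{-1}F\|_\Sigma\les\ve\bra t^{12\ka}$. Note that no derivative of the phase appears. Applying \eqref{eq:KG1} to $\cF^{-1}F$, we obtain
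\[
\|\bra\xi^{\frac54}F\|_4\les\ve\bra t^{-\frac\zeta5+11\ka}\le\ve\bra t^{-\frac\zeta{10}}.
\]
By \eqref{eq:KG1} and \eqref{eq:Sigma} we also have $\|\bra\xi^{5/4}\wh f(0)\|_4\les\ve$. Summing over the intervals $[2^j-1,2^{j+1}-1]$ shows that
\[
\sup_{0\le t\le T}\|\bra\xi^{\frac54}\wh f(t)\|_4\les\ve .
\]
Since $12\ka\le\sigma$, the estimates \eqref{eq:KG2} and \eqref{eq:Sigma} now give \eqref{eq:sharp} for $t\ge1$. For $t\le1$ it follows from Proposition \ref{prop:energy}. \qed

\section{Asymptotic behavior of the gauge fields}\label{sec:gauge}

\subsection{Proof of Proposition \ref{prop:current}}
Let $\frac1r=\frac{2-\zeta}3$, so that $L^r\subset\dot H^{-1/2+\zeta}$. By interpolation, the conservation of charge and \eqref{eq:boot},
\[
\|J\|_{\dot H^{-\frac12+\zeta}}\les\|\psi\|_{2r}^2\le\|\psi\|_2^{\frac23(1-2\zeta)}\|\psi\|_4^{\frac43(1+\zeta)}\les\ve_1^2\bra t^{-1-\zeta}.
\]
This completes the proof of Theorem \ref{mainthm}. \qed

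\subsection{Proof of Proposition \ref{prop:counter}}
Take $\psi_0=0$, so that $\psi=0$ and $A$ is a free wave. Let $\mathcal B$ be the Banach space of such data which satisfy \eqref{eq:constraint}, with the norm \eqref{eq:CLdata}.

Let $x_0=(1,1,1)$. Freeze the coefficients of the three factors of $Z^I$ at the point $(1,x_0)$, and call the resulting constant coefficient operator $P$. Its symbol is a product of three nonzero linear forms, so it does not vanish identically on the light cone. Hence there is a real, divergence-free free wave $w=(0,w_1,w_2,w_3)$ with $Pw(0,0)\ne0$ whose data have Fourier transforms in $C_c^\infty(\R^3\setminus0)$. For $R\ge1$ put
\[
A_R(t,x)=R^{-3}w(t-R,x-Rx_0).
\]
The Fourier transform of $A_R[0]$ is a sum of terms $R^{-3}e^{-iR(x_0\cdot\xi\pm|\xi|)}\chi_\pm(\xi)$ with fixed $\chi_\pm\in C_c^\infty(\R^3\setminus0)$. The norm \eqref{eq:CLdata} involves at most three derivatives in $\xi$, so the data $A_R[0]$ are bounded in $\mathcal B$. On the other hand,
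\[
(Z^IA_R)(R,Rx_0)=Pw(0,0)+O(R^{-1}).
\]
Thus the continuous linear maps $A[0]\mapsto R^c(Z^IA)(R,Rx_0)$ on $\mathcal B$ have unbounded norms. By the uniform boundedness principle, they are unbounded at some element of $\mathcal B$. Every small nonzero multiple of that element has the required properties. \qed

\begin{thebibliography}{99}

\bibitem{Ba} A. Bachelot, \emph{Probl\`eme de Cauchy global pour des syst\`emes de Dirac--Klein--Gordon}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{48} (1988), 387--422.

\bibitem{Bo} V. Borges, \emph{Modified scattering and asymptotic completeness for a massive Dirac--wave system in dimension three}, arXiv:2611.18854.

\bibitem{Br} P. Brenner, \emph{On scattering and everywhere defined scattering operators for nonlinear Klein--Gordon equations}, J. Differential Equations \textbf{56} (1985), 310--344.

\bibitem{CL} Y. Cho and K. Lee, \emph{The global dynamics for the Maxwell--Dirac system}, arXiv:2406.18887.

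\bibitem{CL2} Y. Cho and K. Lee, \emph{The retarded interaction and non-scattering for 3D Maxwell--Dirac system}, arXiv:2611.17595.

\bibitem{DFS} P. D'Ancona, D. Foschi and S. Selberg, \emph{Null structure and almost optimal local well-posedness of the Maxwell--Dirac system}, Amer. J. Math. \textbf{132} (2010), 771--839.

\bibitem{FST} M. Flato, J. C. H. Simon and E. Taflin, \emph{Asymptotic completeness, global existence and the infrared problem for the Maxwell--Dirac equations}, Mem. Amer. Math. Soc. \textbf{127} (1997), no. 606.

\bibitem{Ge} V. Georgiev, \emph{Small amplitude solutions of the Maxwell--Dirac equations}, Indiana Univ. Math. J. \textbf{40} (1991), 845--883.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Time decay of finite energy solutions of the nonlinear Klein--Gordon and Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{43} (1985), 399--442.

\bibitem{Gr} L. Gross, \emph{The Cauchy problem for the coupled Maxwell and Dirac equations}, Comm. Pure Appl. Math. \textbf{19} (1966), 1--15.

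\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{HIS} S. Herr, M. Ifrim and M. Spitz, \emph{Modified scattering for the three dimensional Maxwell--Dirac system}, Ann. PDE \textbf{12} (2026), article 14; arXiv:2406.02460.

\bibitem{Ho} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Math\'ematiques \& Applications 26, Springer, 1997.

\bibitem{HX} W. Huang and M. Xie, \emph{Long-time dynamics of Vlasov--Hartree systems across the Coulomb threshold}, arXiv:2608.04402.

\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{On the global regularity for a wave-Klein--Gordon coupled system}, Acta Math. Sin. (Engl. Ser.) \textbf{35} (2019), 933--986.

\bibitem{KP} J. Kato and F. Pusateri, \emph{A new proof of long range scattering for critical nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{24} (2011), 923--940.

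\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{Kl} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem{LM} P. G. LeFloch and Y. Ma, \emph{The hyperboloidal foliation method}, World Scientific, 2014.

\bibitem{Ni} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Ps} M. Psarelli, \emph{Maxwell--Dirac equations in four-dimensional Minkowski space}, Comm. Partial Differential Equations \textbf{30} (2005), 97--119.

\bibitem{St} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\end{thebibliography}

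\end{document}
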